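\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sW}{\mathsf{w}}
\newcommand{\sE}{\mathsf{e}}
\newcommand{\sNW}{\mathsf{nw}}
\newcommand{\sNE}{\mathsf{ne}}
\newcommand{\sSW}{\mathsf{sw}}
\newcommand{\sSE}{\mathsf{se}}

\title{A Short Proof that Hexagon-Delaunay Triangulations\\ Have Stretch Factor 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dennis, Perkovi\'c and T\"urko\u{g}lu proved that the worst case stretch factor of Delaunay triangulations defined by a regular hexagon is exactly $2$. We give a much shorter, self-contained proof. Like theirs, it pushes an empty hexagon along a segment and follows two paths, one on each side of the segment.

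Two changes remove most of the work. Weighting the two paths in the ratio $2:1$ replaces the amortized analysis. Considering the last edge at which a certain distance bound holds replaces the decomposition into canonical gentle paths.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the tight bound on the stretch factor of hexagon-Delaunay triangulations.

Fix a convex shape and a finite set $P$ of points in the plane. Join two points of $P$ whenever they lie on the boundary of a scaled and translated copy of the shape that has no point of $P$ inside. The result is the Delaunay triangulation of $P$ for that shape. Its \emph{stretch factor} is the largest ratio between the length of a shortest path joining two points and their Euclidean distance. For each shape this ratio is bounded independently of $P$~\cite{BCCS08}, and the problem is to find the best bound.

For the circle the problem is open. Upper bounds were obtained by Dobkin, Friedman and Supowit~\cite{DFS90}, Keil and Gutwin~\cite{KG92}, and Xia~\cite{Xia13}. A recent computer-assisted proof by Mo, Cheng and Ding~\cite{MCD26} gives $1.5949$, close to the lower bound $1.5932$ of Xia and Zhang~\cite{XZ11}. Exact answers are known for a few polygons (see Table~\ref{ta:related}). Chew~\cite{Chew89} settled the equilateral triangle and Bonichon et al.~\cite{BGHP15} the square. These results have been extended to all triangles~\cite{BDS25}, rectangles~\cite{RSSW22} and parallelograms~\cite{BDN23}.

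\begin{table}[b]
\centering
\caption{Some upper bounds on the stretch factor. Those in bold are tight.}
\label{ta:related}
\smallskip
\begin{tabular}{llr}
\textbf{Paper} & \textbf{Shape} & \textbf{Bound}\\ \hline
\cite{DFS90}, \cite{KG92}, \cite{Xia13}, \cite{MCD26} & circle & $5.08$, $2.42$, $1.998$, $1.5949$\\
\cite{Chew89} & equilateral triangle & $\mathbf{2}$\\
\cite{BGHP15} & square & $\mathbf{\sqrt{4+2\sqrt2}}$\\
\cite{DPT20}, reproved here & regular hexagon & $\mathbf{2}$\\ \hline
\end{tabular}
\end{table}

Dennis, Perkovi\'c and T\"urko\u{g}lu~\cite{DPT20} showed that the answer for the regular hexagon is $2$. Theirs is the only earlier proof we know. Building on~\cite{BGHP15}, they move an empty hexagon along a segment and track two potentials $U$ and $L$, which measure paths above and below the segment. A direct estimate of $U+L$, their Technical Lemma, is not strong enough, and most of their paper is spent on improving it. Their Amortization Lemma redistributes the growth of $U+L$ among four kinds of intervals, using four auxiliary estimates and an induction over critical points. Their Gentle Path Lemma and a further induction then cut the chain of triangles into pieces to which the Amortization Lemma applies.

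We keep the first step of that proof and replace the rest.
\begin{itemize}
\item In place of $U+L$ we use whichever of $2U+L$ and $U+2L$ puts the larger weight on the slower potential. This quantity never grows too fast, so nothing has to be amortized. We only need to check that the weights can be exchanged at no cost, which takes three short cases.
\item In place of a decomposition we define \emph{safe} edges by a linear inequality on distances, and show that every safe edge crossing the segment is followed by another until the target is reached.
\end{itemize}
The moving hexagon, the potentials and their growth rates, the Technical Lemma and its use in a second coordinate frame, the inequality defining a gentle path, and the device of adding distant points all come from~\cite{DPT20}. We prove everything we need about them. Potentials that depend on the imbalance between the two paths are also used, for circles, in~\cite{MCD26}.

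Section~\ref{sec:prelim} fixes notation and gives the lower bound. Section~\ref{sec:main} derives the upper bound from three lemmas, which are proved in Sections~\ref{sec:sweep}, \ref{sec:tech} and~\ref{sec:weight}.

\section{Preliminaries}
\label{sec:prelim}

The points of $P$ are called \emph{sites}. A \emph{hexagon} is a regular hexagon with two vertical sides, and it is \emph{empty} if its interior contains no site. The hexagon-Delaunay triangulation $T$ joins every two sites that lie on the boundary of a common empty hexagon. An edge $pq$ has its Euclidean length $|pq|$, and $d_T$ denotes distance in $T$. As in~\cite{DPT20}, the sites are in \emph{general position}: no two lie on a line parallel to a side of a hexagon, and no four lie on the boundary of an empty hexagon. Our upper bound uses only the first condition.

To avoid square roots, we give a point $p$ the coordinates $(x_p,y_p)$, where $y_p$ is its usual ordinate and \emph{$x_p$ is its usual abscissa multiplied by $2/\sqrt3$}. Slopes refer to these coordinates, but lengths remain Euclidean. Thus $(0,1)$ and $(1,\pm\frac12)$ are unit vectors, and the hexagon with center $(x,y)$ and side length $r$ has corners
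\[
N,S=(x,\ y\pm r),\qquad E_N,E_S=(x+r,\ y\pm \tfrac r2),\qquad W_N,W_S=(x-r,\ y\pm \tfrac r2).
\]
Its sides, which include their endpoints, are named as in Fig.~\ref{fig:hex}(a). We call $\sNW,\sNE$ the \emph{north} sides and $\sSW,\sSE$ the \emph{south} sides. A point $p$ is \emph{steeply above} $q$ if $y_p-y_q>\frac12|x_p-x_q|$.

Let $\Gamma_+$ be the cone spanned by $(0,1)$ and $(1,-\frac12)$, and let $\Gamma_-$ be its mirror image in the $x$-axis. Both contain $(1,\pm\frac12)$. Writing a vector as a combination of the two generators gives
\begin{equation}\label{eq:cone}
|v|\le \tfrac32x_v\pm y_v\qquad\text{for } v\in\Gamma_\pm .
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.3]
\draw[gray] (90:1)--(30:1)--(-30:1)--(-90:1)--(-150:1)--(150:1)--cycle;
\foreach \ang/\lab in {90/N,30/E_N,-30/E_S,-90/S,-150/W_S,150/W_N}
  \node at (\ang:1.26) {$\lab$};
\foreach \ang/\lab in {60/ne,0/e,-60/se,-120/sw,180/w,120/nw}
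  \node at (\ang:0.66) {\small$\mathsf{\lab}$};
\node at (0,-1.7) {(a)};
\begin{scope}[xshift=4.5cm]
\draw[gray] (90:1)--(30:1)--(-30:1)--(-90:1)--(-150:1)--(150:1)--cycle;
\coordinate (u) at (-0.433,0.75);
\coordinate (l) at (-0.26,-0.85);
\draw[very thick] (u)--(90:1)--(30:1)--(-30:1)--(-90:1)--(l);
\draw (u)--(l);
\draw[dotted] (-1.7,-0.25)--(1.7,0.3);
\fill (u) circle (1.4pt) node[above left] {$u$};
\fill (l) circle (1.4pt) node[below left] {$l$};
\fill (-1.7,-0.25) circle (1.4pt) node[left] {$s$};
\fill (1.7,0.3) circle (1.4pt) node[right] {$t$};
\node at (0,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Corners and sides. (b) A position with a steep chord. The front arc is bold.}
\label{fig:hex}
\end{figure}

The construction behind the following lower bound is attributed in~\cite{DPT20} to Bonichon.

\begin{lemma}\label{le:lower}
There are hexagon-Delaunay triangulations with stretch factor at least $2-\varepsilon$, for every $\varepsilon>0$.
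\end{lemma}

\begin{proof}
Let $k$ be large and $v=(1/k^2,1/k)$. Take the sites $p_i=iv$ and $q_i=p_i+(1,-\frac12)$ for $0\le i\le k$. A hexagon is the intersection of three strips, in which the functions $\alpha=x$, $\beta=y+x/2$ and $\gamma=y-x/2$ each range over an interval of length $2r$. All three functions are positive at $v$.

Suppose that $j\ge i+2$ and that $p_i,q_j$ lie on the boundary of a hexagon. The values of $\alpha$ and $\beta$ at $p_{i+1}$ and $q_{j-1}$ lie strictly between their values at $p_i$ and $q_j$. Moreover $\gamma(p_{i+1})>\gamma(p_i)$, $\gamma(q_{j-1})<\gamma(q_j)$, and
\[
\gamma(p_{i+1})-\gamma(q_{j-1})\le 1<\alpha(q_j)-\alpha(p_i)\le 2r .
\]
So $p_{i+1}$ or $q_{j-1}$ is interior to the hexagon, and $p_iq_j$ is not an edge. This conclusion rests on strict inequalities between the sites, so it survives a small perturbation into general position.

Every path from $p_0$ to $q_k$ therefore steps from some $p_i$ to some $q_j$ with $j\le i+1$. Such an edge has length at least $1-O(1/k)$, and the rest of the path has length at least $|p_0p_i|+|q_jq_k|\ge 1-O(1/k)$. On the other hand, $|p_0q_k|=1+O(1/k)$.
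\end{proof}

\section{Main result}
\label{sec:main}

We fix two sites $s$ and $t$ and make three assumptions, which are justified in Subsection~\ref{sub:main}.
\begin{itemize}
\item The site $s$ is the origin, $x_t>0$, and the slope $m$ of line $st$ satisfies $|m|<\frac12$.
\item No other site lies on the segment $[st]$.
\item There are two sites, the \emph{poles}, one steeply above and one steeply below all other sites.
\end{itemize}
We write $f(p)=d_T(s,p)$, and $h(p)=y_p-mx_p$ for the height of $p$ above line $st$.

\subsection{The sweep}

\begin{definition}
A \emph{position} consists of an empty hexagon $H$ and a pair $(u,l)$ of sites on its boundary, called the \emph{chord}. The \emph{front arc} is the open arc of the boundary that runs clockwise from $u$ to $l$; if $u=l$, it is the boundary without that point. The rest of the boundary is the \emph{back arc}.
\end{definition}

If $u\ne l$, then no side contains both, so the line $ul$ cuts $H$ into a front part and a back part. The \emph{sweep} starts with the chord $(s,s)$ and the largest empty hexagon that has $s$ as the midpoint of side $\sW$. It proceeds by two kinds of moves.

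\begin{description}
\item[Jump.] If the front arc contains a site, choose one and call it $q$. It replaces $u$ if $h(q)>0$, it replaces $l$ if $h(q)<0$, and it replaces both if $q=t$. In the last case the sweep ends.
\item[Phase.] Otherwise, take the side containing $u$ and the side containing $l$; at a corner, take the side that runs along the back arc. This pair of sides is the \emph{type} of the phase. Move $H$ while keeping the lines of these two sides fixed. If the lines meet behind the chord, dilate $H$ about their common point. If they meet in front, contract $H$ toward that point. If they are parallel, translate $H$ forward. Stop when a site appears on the front arc, or when $u$ or $l$ arrives at a corner.
\end{description}

\begin{lemma}[The Sweep Lemma]\label{le:sweep}
The sweep is well defined and ends after finitely many moves.
\end{lemma}

Let $c_0=(s,s),c_1,\dots,c_n=(t,t)$ be the successive chords, with $c_i=(u_i,l_i)$. Then $h(u_i)\ge0\ge h(l_i)$. Let $H_{i+1}$ be the hexagon in which the jump from $c_i$ to $c_{i+1}$ takes place. All sites on the boundary of a hexagon of the sweep are adjacent to one another, so $f$ is finite on them.

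\begin{definition}
A chord is \emph{steep} if $u$ is steeply above $l$. We also count $c_0$ as steep. The remaining chords other than $c_n$ are \emph{gentle}.
\end{definition}

A gentle chord has slope in $(-\frac12,\frac12)$, because $h(u)\ge h(l)$ prevents $l$ from being steeply above $u$. The \emph{upper boundary} of a hexagon is the path $\sW,\sNW,\sNE,\sE$, traversed clockwise. The \emph{lower boundary} is the path $\sW,\sSW,\sSE,\sE$, traversed counterclockwise.

\begin{lemma}\label{le:steep}
Consider a position with a steep chord, and let $q$ be any site on its front arc.
\begin{enumerate}
\item[(a)] The site $u$ is not on a south side and $l$ is not on a north side. Unless $u=l$, they are not both on vertical sides.
\item[(b)] Either $q$ is on $\sE$, or $q$ is on a north side and $q-u\in\Gamma_+$, or $q$ is on a south side and $q-l\in\Gamma_-$.
\item[(c)] If $l$ is not on $\sW$, then $q-u\in\Gamma_+$ or $q-l\in\Gamma_+$.
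\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for $c_0$ by construction. For other chords, note that no point of $H$ is steeply below a point of a south side, or steeply above a point of a north side. Points on opposite vertical sides span a slope in $[-\frac12,\frac12]$, and two sites cannot share a side.

By (a), the front arc runs from $u$ along the upper boundary to side $\sE$, and returns along the lower boundary to $l$. In particular it meets $\sW$ only if $u$ or $l$ lies there, so $q$ is not on $\sW$. The first three sides of the upper boundary have directions in $\Gamma_+$, and those of the lower boundary have directions in $\Gamma_-$. This gives (b). The last three sides of the lower boundary have directions in $\Gamma_+$, which gives (c).
\end{proof}

\subsection{The Technical Lemma}

The first estimate is essentially the Technical Lemma of~\cite{DPT20}.

\begin{lemma}[The Technical Lemma]\label{le:tech}
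Let $c_i,\dots,c_k$ be steep. Let $p$ be a site on side $\sW$ of $H_{i+1}$ and $q$ a site on side $\sE$ of $H_{k+1}$. Then $x_q>x_p$ and $f(q)-f(p)\le 2(x_q-x_p)$.
\end{lemma}

The proofs of Lemmas~\ref{le:steep} and~\ref{le:tech} make no use of line $st$, so both lemmas may be applied after a symmetry of the hexagon. Call a chord \emph{tilted} if $x_u<x_l$. Consider the reflection in the direction $(1,\frac12)$, namely
\[
(x,y)\mapsto(\tfrac12x+y,\ \tfrac34x-\tfrac12y),
\]
combined with exchanging the names $u$ and $l$. It preserves $\Gamma_+$ and front arcs. It exchanges $\sW$ with $\sSW$, $\sNW$ with $\sSE$, and $\sNE$ with $\sE$. It also makes tilted chords steep: the vector $v=l-u$ has $x_v>0$ and $y_v\le mx_v<\frac12x_v$, so its image points steeply upward. Finally, it maps $\Gamma_-$ to the cone spanned by $(\pm1,\frac12)$, along which $h$ increases. The two lemmas therefore give the following.

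\begin{lemma}\label{le:tilted}
Let $c_i,\dots,c_k$ be tilted, and let $q$ be a site on the front arc of $(H_{k+1},c_k)$.
\begin{enumerate}
\item[(a)] Either $q$ is on $\sNE$, or $q-l_k\in\Gamma_+$, or $h(q)>h(u_k)$.
\item[(b)] If $u_k$ is not on side $\sSW$ of $H_{k+1}$, then $q-u_k\in\Gamma_+$ or $q-l_k\in\Gamma_+$.
\item[(c)] If $q$ is on $\sNE$, $p$ is a site on side $\sSW$ of $H_{i+1}$, and $v=q-p$, then $x_v+2y_v>0$ and $f(q)-f(p)\le x_v+2y_v$.
\end{enumerate}
\end{lemma}

\subsection{The Weighting Lemma}

For a horizontal segment we need the factor $2$ in Lemma~\ref{le:tech} to be at most $\sqrt3$. We lower it to $\frac53$ under a hypothesis that corresponds to the absence of gentle paths in~\cite{DPT20}.

\begin{definition}
For sites $p$ and $q$, write $p\preceq_\pm q$ if $x_p\le x_q$ and
\[
f(q)-f(p)\le\tfrac32(x_q-x_p)\pm(y_q-y_p).
\]
\end{definition}

By~\eqref{eq:cone}, $p\preceq_\pm q$ holds whenever $p$ and $q$ are equal or adjacent and $q-p\in\Gamma_\pm$.

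\begin{lemma}[The Weighting Lemma]\label{le:weight}
In the setting of Lemma~\ref{le:tech}, suppose that there are no indices $i<j\le j'\le k$ with $l_j\preceq_- u_{j'}$ or $u_j\preceq_+ l_{j'}$. Then $f(q)-f(p)\le\frac53(x_q-x_p)$.
\end{lemma}

The constant arises as follows. At worst, one of the two paths beside the segment grows at rate $3$ while the other grows at rate $1$. Add a third path that follows the slower of the two, crossing a chord when necessary. The three together grow at rate $3+1+1=5$, and we will see that the crossings are paid for by periods of slower growth.

\subsection{The main result and the Main Lemma}
\label{sub:main}

\begin{theorem}\label{th:main}
Every hexagon-Delaunay triangulation has stretch factor at most $2$. The constant $2$ is best possible.
\end{theorem}

\begin{lemma}[The Main Lemma]\label{le:main}
Under the assumptions of this section, $f(t)\le\lambda x_t$, where $\lambda=\max\{\frac53,\ \frac32+|m|\}$.
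\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The second statement is Lemma~\ref{le:lower}. For the first, it suffices to consider sites $s,t$ with no site between them. A translation and a rotation by a multiple of $60^\circ$ give the first assumption of this section. Add two poles, in general position and at distance more than $2|st|$ from $s$. If $(X,Y)$ are the usual coordinates of $t$, then
\[
\lambda x_t=\max\Bigl\{\tfrac{10}{3\sqrt3}X,\ \sqrt3X+|Y|\Bigr\}\le 2\sqrt{X^2+Y^2},
\]
because $\frac{10}{3\sqrt3}<2$ and by the Cauchy--Schwarz inequality. So the Main Lemma gives a path of length at most $2|st|$. This path is too short to visit a pole, and its edges remain edges when the poles are removed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:main}]
Put $K_\pm(p)=f(p)-\lambda x_p\mp h(p)$. Since $\lambda\mp m\ge\frac32$,
\begin{equation}\label{eq:mono}
p\preceq_\pm q\quad\Longrightarrow\quad K_\pm(q)\le K_\pm(p).
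\end{equation}
Call a site $p$ \emph{good} if $f(p)\le\lambda x_p+|h(p)|$, that is, if $K_+(p)\le 0$ or $K_-(p)\le0$. For the ends of a chord, this means $K_+(u)\le0$ and $K_-(l)\le0$, respectively. Call a chord \emph{safe} if $K_+\le0$ at both ends, or $K_-\le0$ at both ends. The chord $c_0$ is safe, and we must show that $c_n$ is safe.

The ends of a safe chord are good. Conversely,
\begin{equation}\label{eq:safe}
\text{a chord that is not steep and has good ends is safe.}
\end{equation}
This is clear for $c_n$. If a gentle chord has $x_u<x_l$, then $l-u\in\Gamma_+$, so $K_+(l)\le K_+(u)\le0$. The case $x_l<x_u$ is symmetric.

Let $c_i$ be the last safe chord, and suppose that $i<n$. Reflection in the $x$-axis exchanges $u$ with $l$ and $K_+$ with $K_-$. So we may assume that $K_+\le0$ at both ends of $c_i$, and that $c_i$ is steep or tilted. (If $c_i$ is gentle, make it tilted and use the preceding paragraph.) Since $c_{i+1}$ is not safe, its new site has $K_+>0$. By~\eqref{eq:mono}, that site lies in neither $u_i+\Gamma_+$ nor $l_i+\Gamma_+$.

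\medskip\noindent\textbf{Case A: $c_i$ is steep.}
By Lemma~\ref{le:steep}(c), the site $p=l_i$ is on side $\sW$ of $H_{i+1}$. Also $f(p)\le\lambda x_p$, because $K_+(p)\le0$ and $h(p)\le0$. Suppose that $c_i,\dots,c_k$ are steep and have good ends. We show that the new site $q$ of $c_{k+1}$ is good, using the three alternatives of Lemma~\ref{le:steep}(b).

If $q$ is on a north side, then $K_+(q)\le K_+(u_k)\le0$. If it is on a south side, then $K_-(q)\le K_-(l_k)\le0$. Suppose that $q$ is on $\sE$. A relation $l_j\preceq_-u_{j'}$ with $i<j\le j'\le k$ would give $K_-(u_{j'})\le K_-(l_j)\le0$ and make $c_{j'}$ safe, contrary to the choice of $i$. The same goes for $u_j\preceq_+l_{j'}$. So the Weighting Lemma applies, and
\[
f(q)\le f(p)+\tfrac53(x_q-x_p)\le\lambda x_q .
\]

By induction, the first chord after $c_i$ that is not steep has good ends. It is safe by~\eqref{eq:safe}, a contradiction.

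\medskip\noindent\textbf{Case B: $c_i$ is tilted.}
By Lemma~\ref{le:tilted}(b), the site $p=u_i$ is on side $\sSW$ of $H_{i+1}$. Suppose that $c_i,\dots,c_k$ are tilted and that $K_+(l_k)\le0$. We show that $K_+(l_{k+1})\le0$.

We may assume that $q=l_{k+1}$ is the new site. As $h(q)\le0$, Lemma~\ref{le:tilted}(a) leaves two possibilities. If $q-l_k\in\Gamma_+$, then $K_+(q)\le K_+(l_k)\le0$. If $q$ is on $\sNE$, put $v=q-p$. We have $y_v\le mx_v$ because $h(q)\le0\le h(p)$, and $x_v+2y_v>0$ by Lemma~\ref{le:tilted}(c). Hence $x_v>0$ and $y_v\le\frac12x_v$, and the same lemma gives
\[
f(q)-f(p)\le x_v+2y_v\le\tfrac32x_v+y_v .
\]
Thus $p\preceq_+q$, and $K_+(q)\le K_+(p)\le0$.

By induction, the first chord $(u,l)$ after $c_i$ that is not tilted has $K_+(l)\le0$. For this chord $x_u\ge x_l$ and $h(u)\ge h(l)$, so $u-l\in\Gamma_+$ and $K_+(u)\le0$. The chord is safe, again a contradiction.
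\end{proof}

\section{Proof of (Sweep) Lemma~\ref{le:sweep}}
\label{sec:sweep}

Consider a phase. Take any line that meets $H$ and passes through the center of the motion (or is parallel to the motion, for a translation). It crosses the chord, and both ends of its intersection with $H$ move forward. So the front part of $H$ can only grow and the back part can only shrink. In particular, $H$ stays empty until a site appears on the front arc. The sites $u$ and $l$ slide backward along their sides, so only finitely many phases occur between two jumps.

The following holds initially and is preserved by phases: the chord meets $[st]$ at a point other than $t$, and from there line $st$ runs through the interior of $H$ to a point $z$ of the front arc. Since $H$ is empty, $z\in[st]$. The front arc is above the line between $u$ and $z$, and below it between $z$ and $l$. So a site on the front arc has $h\neq0$ unless it is $t$. The jump is therefore well defined, and it preserves the property unless it ends the sweep. Each jump after the first either advances the point where the chord meets $[st]$, or turns the chord about its end $s$ toward $t$. No chord can recur, and there are finitely many jumps.

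It remains to exclude a phase that never stops. In such a phase neither $u$ nor $l$ reaches a corner. So it is a dilation about a corner $o$ of $H$, the back arc lies on the two sides at $o$, and the whole wedge bounded by these sides is empty. Line $st$ enters $H$ through the back arc, and it does so on $\sNW$, $\sW$ or $\sSW$ because $|m|<\frac12$. Hence $o$ is $W_N$, $W_S$, $N$ or $S$. In the first two cases the wedge has $t$ in its interior. In the last two the chord has slope in $[-\frac12,\frac12]$, so neither of its ends is a pole, and the wedge has a pole in its interior. Both conclusions contradict emptiness. \qed

\section{Proof of (Technical) Lemma~\ref{le:tech}}
\label{sec:tech}

In this section and the next we consider the positions from $(H_{i+1},c_i)$ to $(H_{k+1},c_k)$. All their chords are steep. We write $(x,y)$ for the center of the current hexagon and $r$ for its side length.

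For a point $z$ of the upper boundary, let $\pi_N(z)$ be the signed distance from $z$ to $N$ along that path. Define $\pi_S(z)$ in the same way for the lower boundary and $S$. With $\epsilon=y_z-y$, their values are as follows.
\[
\begin{array}{c|ccc}
 & z\text{ on }\sW & z\text{ on a slanted side} & z\text{ on }\sE\\ \hline
\pi_N(z) & \frac32r-\epsilon & x-x_z & -\frac32r+\epsilon\\[2pt]
\pi_S(z) & \frac32r+\epsilon & x-x_z & -\frac32r-\epsilon
\end{array}
\]
The two potentials are
\[
U=f(u)+\pi_N(u),\qquad L=f(l)+\pi_S(l).
\]
Two sites on the boundary of $H$ are joined by an edge, which is no longer than the boundary between them. So $f+\pi_N$ does not increase from site to site along the upper boundary, and $f+\pi_S$ does not increase along the lower boundary.

By Lemma~\ref{le:steep}, a jump between steep chords moves $u$ forward along the upper boundary or $l$ forward along the lower one. Hence \emph{a jump does not increase $U$ or $L$, and does not decrease $x_u$ or $x_l$}. Moreover, a side contains at most one site. So for a site $z$ at height $y+\epsilon$ on a vertical side, where $|\epsilon|\le\frac12r$, we have
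\begin{align}
U&\le f(z)+\tfrac32r-\epsilon, & L&\le f(z)+\tfrac32r+\epsilon &&\text{if $z$ is on $\sW$,}\label{eq:west}\\
U&\ge f(z)-\tfrac32r+\epsilon, & L&\ge f(z)-\tfrac32r-\epsilon &&\text{if $z$ is on $\sE$.}\label{eq:east}
\end{align}
Equality holds for $U$ if $z=u$, and for $L$ if $z=l$.

Now consider a phase. The back part of $H$ meets $\sW$ and the front part meets $\sE$, so neither $x-r$ nor $x+r$ decreases. They are not both constant, since one of the two fixed sides is slanted. Thus $x$ increases, and we use it as time; a dot denotes the derivative with respect to $x$. Fixing the line of a side imposes one linear equation:
\[
\begin{array}{lll}
\sW:\ \dot r=1,\qquad & \sNW:\ \dot y=\frac12-\dot r,\qquad & \sSW:\ \dot y=-\frac12+\dot r,\\[3pt]
\sE:\ \dot r=-1, & \sNE:\ \dot y=-\frac12-\dot r,\qquad & \sSE:\ \dot y=\frac12+\dot r.
\end{array}
\]
Lemma~\ref{le:steep}(a) allows twelve types. Solving the two equations for each type, and substituting in the formulas for $\pi_N$ and $\pi_S$, gives Table~\ref{ta:rates}.

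\begin{table}[ht]
\centering
\caption{Growth rates in a phase with a steep chord.}
\label{ta:rates}
\smallskip
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|cccc|cc|cc|cc|cc}
\text{side of }u & \sNW&\sNW&\sNE&\sNE & \sNW&\sNE & \sNE&\sNW & \sW&\sE & \sW&\sE\\
\text{side of }l & \sSW&\sSE&\sSW&\sSE & \sW&\sE & \sW&\sE & \sSW&\sSE & \sSE&\sSW\\ \hline
\dot r & \frac12&0&0&-\frac12 & 1&-1 & 1&-1 & 1&-1 & 1&-1\\
\dot y & 0&\frac12&-\frac12&0 & -\frac12&\frac12 & -\frac32&\frac32 & \frac12&-\frac12 & \frac32&-\frac32\\ \hline
\dot U & 1&1&1&1 & 1&1 & 1&1 & 2&2 & 3&3\\
\dot L & 1&1&1&1 & 2&2 & 3&3 & 1&1 & 1&1
\end{array}$
\end{table}

\begin{proof}[Proof of Lemma~\ref{le:tech}]
Let the subscripts $1$ and $2$ refer to the first and last positions. Then $x_q-x_p=r_1+(x_2-x_1)+r_2>0$. Since $\dot U+\dot L\le4$ in every phase, \eqref{eq:east} and~\eqref{eq:west} give
\[
2f(q)-3r_2\le U_2+L_2\le U_1+L_1+4(x_2-x_1)\le 2f(p)+3r_1+4(x_2-x_1).
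\]
Hence $2f(q)-2f(p)\le4(x_q-x_p)$.
\end{proof}

\section{Proof of (Weighting) Lemma~\ref{le:weight}}
\label{sec:weight}

Define
\[
A=2U+L-5x,\qquad B=U+2L-5x .
\]
Call a phase \emph{$U$-fast} if $\dot U=3$ and \emph{$L$-fast} if $\dot L=3$. By Table~\ref{ta:rates}, $A$ increases only in $U$-fast phases and $B$ increases only in $L$-fast phases. The next lemma lets us pass from one to the other.

\begin{lemma}\label{le:switch}
Assume the hypotheses of Lemma~\ref{le:weight}. Suppose that an $L$-fast phase ends at position $\tau_1$, and that the next fast phase is $U$-fast and begins at position $\tau_2$. Then $B(\tau_2)\le A(\tau_1)$. The same holds with $U,A$ and $L,B$ interchanged.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflection in the $x$-axis. We consider only positions from $\tau_1$ to $\tau_2$. There neither $A$ nor $B$ increases. Note that $B=A+L-U$.

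\medskip\noindent\textbf{Case 1: $u$ is on $\sW$ at some position.}
Let $\tau$ be the first such position, and put
\[
R=\min\bigl\{\max\{x-x_u,\,0\},\ x+r-x_l\bigr\}.
\]
At $\tau_1$, either $u$ is on $\sNE$ or $l$ is on $\sE$, so $R=0$. We claim that $A+R$ does not increase up to $\tau$. Jumps do not increase $R$, and $R=0$ while $u$ is on $\sNE$ or $\sE$. In the remaining phases $u$ is on $\sNW$ and $l$ is on $\sW$, $\sSW$ or $\sSE$, so $\dot A\le-1$. In these phases $\dot R=1$: if $l$ is on $\sW$ or $\sSW$ then $R=x-x_u$, and if $l$ is on $\sSE$ then $\dot r=0$. This proves the claim.

At $\tau$ we have $R=\min\{r,\ x+r-x_l\}$. Applying~\eqref{eq:west} to $u$ gives $L-U\le r$ and $U\ge f(u)+r$. Also $l$ is on a south side and $|ul|\le2r$, so $L\le f(u)+2r+x-x_l$. Together these give $L-U\le R$. Therefore
\[
B(\tau_2)\le B(\tau)\le A(\tau)+R(\tau)\le A(\tau_1).
\]

In the other two cases $u$ is never on $\sW$, so the phase beginning at $\tau_2$ has type $(\sE,\sSW)$.

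\medskip\noindent\textbf{Case 2: $u$ is never on $\sW$, and $l$ is on $\sE$ at some position.}
Let $\tau$ be the last such position, and let $x_0,r_0$ be the values of $x,r$ there. Applying~\eqref{eq:east} to $l$ gives $L-U\le r_0$, so $B(\tau)\le A(\tau_1)+r_0$. After $\tau$ we have $x_l\ge x_0+r_0$. So $l$ stays on $\sSE$ as long as $x<x_0+r_0$, and $\tau_2$ does not occur during that time. The phases in this period have $\dot L=1$ and $\dot U\le2$, so $\dot B\le-1$. Hence $B(\tau_2)\le B(\tau)-r_0\le A(\tau_1)$.

\medskip\noindent\textbf{Case 3: $u$ is never on $\sW$, and $l$ is never on $\sE$.}
The phase ending at $\tau_1$ has type $(\sNE,\sW)$. Let $a=l_j$ be the site on $\sW$ at $\tau_1$, and let $b=u_{j'}$ be the site on $\sE$ at $\tau_2$. Then $i<j\le j'\le k$ and $x_a<x_b$. The phases between $\tau_1$ and $\tau_2$ have type $(\sNW,\sW)$, type $(\sE,\sSE)$, or one of the first four types in Table~\ref{ta:rates}. In each of them $\dot L+\dot y\le\frac32$, so $L+y-\frac32x$ does not increase.

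Suppose that $U\le L$ at $\tau_2$. By the equality cases of~\eqref{eq:east} and~\eqref{eq:west},
\[
f(b)+y_b-\tfrac32x_b=\bigl(U+y-\tfrac32x\bigr)(\tau_2)\le\bigl(L+y-\tfrac32x\bigr)(\tau_1)=f(a)+y_a-\tfrac32x_a .
\]
This says that $l_j\preceq_-u_{j'}$, which is excluded by hypothesis. So $L<U$ at $\tau_2$, and $B(\tau_2)\le A(\tau_2)\le A(\tau_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:weight}]
Let $M=3f(p)-5x_p$. At the first position, \eqref{eq:west} shows that $2U+L$ and $U+2L$ are at most $3f(p)+5r$. Since $x=x_p+r$ there, we have $A\le M$ and $B\le M$, and both inequalities persist until the first fast phase. By Lemma~\ref{le:switch} and induction, from then on $A\le M$ whenever the latest fast phase to have begun is $L$-fast, and $B\le M$ whenever it is $U$-fast. So $\min\{A,B\}\le M$ at the last position.

At that position, \eqref{eq:east} shows that $2U+L$ and $U+2L$ are at least $3f(q)-5r$. Since $x=x_q-r$ there, we get $3f(q)-5x_q\le\min\{A,B\}\le 3f(p)-5x_p$, as required.
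\end{proof}

\section{Conclusion}

The proof uses Euclidean length only through the triangle inequality and the fact that the six sides of a hexagon are equally long. In particular, a chord used to change sides is bounded simply by an arc or by the diameter. This keeps every estimate in the sweep linear, at a small price. For nearly horizontal segments, our Main Lemma gives $\frac{10}{3\sqrt3}\approx1.925$ times the horizontal distance, whereas the corresponding lemma of~\cite{DPT20} has the sharper constant $\frac5{\sqrt3}-1\approx1.887$. Both are below $2$, and the stretch factor is determined by segments nearly parallel to a side of the hexagon, where the two bounds agree.

The sweep and the potentials $U$ and $L$ can be defined for other regular polygons. We do not know whether a fixed set of weights, together with a suitable notion of safe chord, gives the exact stretch factor for the regular octagon.

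\end{document}
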